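\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Exa}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mx}[1]{\lvert #1\rvert_{\max}}

\begin{document}

\title{A Short Proof that the Spark Bound for Unions of Bases Is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gribonval and Nielsen bounded the spark of a union of $q+1$ orthonormal bases from below in terms of its mutual coherence. Shen, Yu, Shen and Li showed that the bound is attained when $q$ is a power of two, and Zhang and Ge gave a second construction. Both proofs rest on computations in finite fields. We give a proof by elementary linear algebra: we write down the dependent vectors first, and complete them to orthonormal bases with one block matrix. The proof works for every $q$ and every coherence at which equality is possible. A second completion of the same vectors gives mutually unbiased bases in the dimensions of the earlier papers.
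\end{abstract}

\begin{IEEEkeywords}
Spark, Mutual Coherence, Unions of Bases, Incidence Matrices, Kronecker Products.
\end{IEEEkeywords}

\section{Introduction}

A \textit{dictionary} is a real matrix $D$ with unit columns. Its \textit{spark} $\eta(D)$ is the size of a smallest linearly dependent family of columns. Its \textit{mutual coherence} $\mu(D)$ is the largest absolute value of an off-diagonal entry of $D^TD$. The spark governs the uniqueness of sparse representations, while the coherence is the quantity that is easy to compute. This paper concerns the cases of equality in the inequalities between them.

\subsection{Background}

Donoho and Elad \cite{DE} showed that every redundant dictionary obeys
\begin{equation}\label{eq:DE}
\eta(D)\ge 1+\frac1{\mu(D)}.
\end{equation}
Call $D=(B_1\ \cdots\ B_{q+1})$ a \textit{union of $q+1$ orthonormal bases} if each $B_i$ is an orthogonal matrix. For these dictionaries, Gribonval and Nielsen \cite[Lemma 3]{GN} obtained
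\begin{equation}\label{eq:GN}
\eta(D)\ge\Bigl(1+\frac1q\Bigr)\frac1{\mu(D)},
\end{equation}
which extends the case $q=1$ of Elad and Bruckstein \cite{EB}. They asked whether equality can hold when $q\ge2$.

Shen, Yu, Shen and Li \cite{SYSL} answered this question. Their two main theorems state that, for every $q=2^m$ with $m\ge1$, there are unions of $q+1$ orthonormal bases with
\begin{equation}\label{eq:SYSL}
(\eta,\mu)=(q+1,\ 1/q)\qquad\text{and with}\qquad(\eta,\mu)=(q^2+q,\ 1/q^2).
\end{equation}
Zhang and Ge \cite{ZG} extended this to $(\eta,\mu)=(q^t+q^{t-1},\,q^{-t})$ in $\R^{q^{2t}}$, for the same $q$ and all $t\ge1$.

\subsection{Motivations}

Both papers start from \textit{mutually unbiased bases} of $\R^N$, that is, orthonormal bases for which all inner products between different bases equal $\pm N^{-1/2}$. They then find a short linear dependence among the basis vectors. In \cite{SYSL} this takes Latin squares, a specially permuted Hadamard matrix, and a separate analysis of cosets in $\F_{q^2}$ for the second theorem. The proof in \cite{ZG} is the shortest earlier one known to us. It uses traces and norms on $\F_{q^{2t}}$, several character sums, and the trace criterion for solving quadratic equations. Our aim is to prove \eqref{eq:SYSL} without these tools.

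\subsection{Observations}

We reverse the order of the construction.
\begin{enumerate}
\item The dependent columns are easy to write down. The signed incidence vectors of the vertices of a graph sum to zero, and a complete multipartite graph gives the required inner products.
\item The other columns only have to satisfy inequalities. Inner products multiply under Kronecker products, so we may complete the bases arbitrarily and then shrink all unwanted inner products with a second factor.
\end{enumerate}

\subsection{Contributions}

\begin{thm}\label{thm:main}
For all integers $q,s\ge1$, there is a union $D$ of $q+1$ real orthonormal bases with
\[
\eta(D)=(q+1)s\qquad\text{and}\qquad\mu(D)=\frac1{qs}.
\]
In particular, equality holds in \eqref{eq:GN}.
\end{thm}

The cases $s=1$ and $s=q$ are the two theorems \eqref{eq:SYSL}, now without the hypothesis $q=2^m$. Inequality \eqref{eq:DE} is an equality for $s=1$ and is strict for $s>1$. By Remark \ref{rem:eq}, no other pairs $(\eta,\mu)$ give equality in \eqref{eq:GN}.

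The theorems of \cite{SYSL} do not prescribe the dimension. Our proof uses this freedom, and its dictionaries are far larger than the earlier ones. For readers who want the earlier dimensions too, we also give a short proof of the following known result. It is not used in the proof of Theorem \ref{thm:main}.

\begin{thm}[\cite{SYSL} for $t\le2$, \cite{ZG} for all $t$]\label{thm:mub}
Let $m,t\ge1$ and $q=2^m$. There is a union $D$ of $q+1$ mutually unbiased bases of $\R^{q^{2t}}$ with $\eta(D)=q^t+q^{t-1}$ and $\mu(D)=q^{-t}$.
\end{thm}

\subsection{Flowchart}

Figure \ref{fig:flow} displays the whole construction for Theorem \ref{thm:main}. Incidence matrices, and the use of tensor powers to make inner products small, are standard devices. The step that we have not seen in earlier work on this problem is the completion \eqref{eq:B}.

\begin{figure}[ht]
\[
\left.
\begin{array}{rcl}
\boxed{\text{multipartite graph}}&\longrightarrow&\boxed{V_i}\ \longrightarrow\ \boxed{(V_i\ \ W_i)}\\[2mm]
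\boxed{\text{plane rotation}}&\longrightarrow&\boxed{U}
\end{array}
\right\}
\longrightarrow\ \boxed{B_i=(V_i\otimes I\quad W_i\otimes U^i)}
\]
\caption{The columns of the $V_i$ carry the dependence, and the powers of $U$ control the coherence.}
\label{fig:flow}
\end{figure}

\subsection{Outline}

Section \ref{sec:mat} introduces the matrices $V_i$ and $U$. Section \ref{sec:lower} recalls the proof of \eqref{eq:GN}. The two theorems are proved in Section \ref{sec:proofs} and illustrated in Section \ref{sec:exa}. Section \ref{sec:con} concludes.

\section{Two Families of Matrices}\label{sec:mat}

Fix $q,s\ge1$. Write $\mx{A}$ for the largest absolute value of an entry of $A$. We use the rules
\[
(A\otimes B)^T(A'\otimes B')=A^TA'\otimes B^TB',
\qquad
\mx{A\otimes B}=\mx{A}\,\mx{B}.
\]

\subsection{Incidence matrices}

Take $q+1$ groups of $s$ vertices, and join two vertices whenever they lie in different groups. Orient the edges arbitrarily, and let $d$ be their number. For each vertex $p$, define $v_p\in\R^d$ by
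\begin{equation}\label{eq:v}
v_p(e)=\frac1{\sqrt{qs}}\cdot
\begin{cases}
1,&\text{if the edge $e$ leaves $p$},\\
-1,&\text{if the edge $e$ enters $p$},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Let $V_i$ be the $d\times s$ matrix whose columns are the $v_p$ with $p$ in the $i$-th group.

\begin{lemma}\label{lem:V}
Each $V_i$ has orthonormal columns. For $i\ne j$, all entries of $V_i^TV_j$ equal $-1/(qs)$. Moreover, $\sum_p v_p=0$.
\end{lemma}

\begin{proof}
Every vertex lies on $qs$ edges, so $v_p$ is a unit vector. Vertices in the same group share no edge. Vertices in different groups share exactly one, with opposite signs. The sum vanishes because each edge leaves one vertex and enters one vertex.
\end{proof}

\subsection{Powers of a rotation}

\begin{lemma}\label{lem:U}
There is an orthogonal matrix $U$ such that $\mx{U^l}\le1/(qs)$ for all integers $l$ with $1\le|l|\le q+1$.
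\end{lemma}

\begin{proof}
Let $R$ be the rotation of $\R^2$ by $\theta=\pi/(2q+4)$. For these $l$ we have $\theta\le|l|\theta\le\pi/2-\theta$, so $\mx{R^l}\le\cos\theta<1$. The Kronecker power $U=R^{\otimes k}$ is orthogonal and has $\mx{U^l}\le(\cos\theta)^k$. Choose $k$ with $(\cos\theta)^k\le1/(qs)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

As in \cite{SYSL,ZG}, the lower bound on the spark comes from Gribonval and Nielsen's inequality. We include the known argument to keep the paper self-contained. Here $\|x\|_0$ counts the nonzero entries of $x$.

\begin{proof}[Proof of \eqref{eq:GN}]
Put $\mu=\mu(D)$, and suppose that $\sum_iB_ix_i=0$ with the $x_i$ not all zero. Scale so that the numbers $\ell_i=\|x_i\|_1$ sum to $1$. At least two of the $x_i$ are nonzero, so every $\ell_i<1$. From $x_i=-\sum_{j\ne i}B_i^TB_jx_j$ we get $\|x_i\|_\infty\le\mu(1-\ell_i)$, and hence $\ell_i\le\mu(1-\ell_i)\|x_i\|_0$. Since $z/(1-z)$ is strictly convex on $[0,1)$ and the $\ell_i$ have mean $1/(q+1)$,
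\[
\mu\sum_{i=1}^{q+1}\|x_i\|_0\ \ge\ \sum_{i=1}^{q+1}\frac{\ell_i}{1-\ell_i}\ \ge\ \frac{q+1}{q}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:eq}
Equality forces $\ell_i=1/(q+1)$, and then $\mu\|x_i\|_0=1/q$, for every $i$. So a dictionary attaining \eqref{eq:GN} has $\mu=1/(qs)$ and $\eta=(q+1)s$ for some integer $s\ge1$.
\end{rem}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Extend each $V_i$, in any way, to a $d\times d$ orthogonal matrix $(V_i\ \ W_i)$. Take $U$ from Lemma \ref{lem:U}, and let $I$ be the identity matrix of the same order. Define the square matrices
\begin{equation}\label{eq:B}
B_i=\bigl(V_i\otimes I\quad W_i\otimes U^i\bigr),\qquad i=1,\dots,q+1,
\end{equation}
and let $D=(B_1\ \cdots\ B_{q+1})$. Then
\[
B_i^TB_j=
\begin{pmatrix}
V_i^TV_j\otimes I& V_i^TW_j\otimes U^{j}\\[1mm]
W_i^TV_j\otimes U^{-i}& W_i^TW_j\otimes U^{j-i}
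\end{pmatrix}.
\]
For $i=j$ this is the identity, so each $B_i$ is orthogonal.

Let $i\ne j$. By Lemma \ref{lem:V}, the largest absolute entry of the upper left block is exactly $1/(qs)$. In each of the other three blocks, the entries of the first factor are inner products of unit vectors, and the entries of the second factor are at most $1/(qs)$ in absolute value by Lemma \ref{lem:U}. Hence $\mu(D)=1/(qs)$.

Let $e_1$ be the first column of $I$. The $(q+1)s$ vectors $v_p\otimes e_1$ are columns of $D$, and they sum to zero by Lemma \ref{lem:V}. Thus $\eta(D)\le(q+1)s$, and \eqref{eq:GN} gives the reverse inequality. \qed

\subsection{Proof of Theorem \ref{thm:mub}}

We now complete the vectors \eqref{eq:v} inside the plane $\F_q^2$. The bases $C_i$ below are those of Wocjan and Beth \cite{WB}. The lines $L_i$, and the cancellation in pairs at their intersections, appear in the first construction of \cite{SYSL}. Two steps are different here: a change of signs replaces the permuted Hadamard matrix, and a Kronecker product replaces the field extension.

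\emph{The dependent vectors.} Let $L_1,\dots,L_{q+1}$ be the lines
\[
y=ax+a^2\quad(a\in\F_q)\qquad\text{and}\qquad x=0.
\]
No two are parallel. No three pass through one point $(x,y)$, since the equation $a^2+xa=y$ has at most two solutions $a$, and at most one if $x=0$ (squaring is injective in characteristic two). We may therefore identify the edges $\{i,j\}$ of the complete graph on $q+1$ vertices with the distinct points $L_i\cap L_j$. The $q$ edges at $i$ then fill the line $L_i$. Extending the vectors \eqref{eq:v} for $s=1$ by zero, we obtain functions $v_1,\dots,v_{q+1}$ on $\F_q^2$ with sum zero, where $v_i$ takes the values $\pm q^{-1/2}$ on $L_i$ and vanishes elsewhere.

\emph{The bases.} The matrix $H=q^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes m}$ is orthogonal, has entries $\pm q^{-1/2}$, and has a positive first column. The $q$ translates of $L_i$ partition the plane. On each translate, order the points arbitrarily and place the $q$ columns of $H$, extended by zero. These $q^2$ vectors are the columns of an orthogonal matrix $C_i$. The $q$ copies of the first column of $H$ add up to the vector $w=q^{-1/2}(1,\dots,1)^T$, which does not depend on $i$.

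Obtain the orthogonal matrix $A_i$ from $C_i$ by negating the rows in which $v_i$ is negative. Then $v_i$ is a column of $A_i$. Nonparallel lines share exactly one point, so for $i\ne j$ all entries of $C_i^TC_j$ and of $A_i^TA_j$ are $\pm1/q$. Consequently, the matrices
\[
B_i=A_i\otimes C_i^{\otimes(t-1)},\qquad i=1,\dots,q+1,
\]
are mutually unbiased bases of $\R^{q^{2t}}$, and their union $D$ has $\mu(D)=q^{-t}$.

\emph{The spark.} The vector $v_i\otimes w^{\otimes(t-1)}$ is a sum of $q^{t-1}$ distinct columns of $B_i$, and these $q+1$ vectors sum to zero. Thus $\eta(D)\le(q+1)q^{t-1}$, and \eqref{eq:GN} gives the reverse inequality. \qed

\section{Examples}\label{sec:exa}

\begin{Exa}
Take $q=2$ and $s=1$ in Theorem \ref{thm:main}. The graph is a triangle, which we orient as $1\to2\to3\to1$. Then
\[
(v_1\ v_2\ v_3)=\frac1{\sqrt2}
\begin{pmatrix}1&-1&0\\0&1&-1\\-1&0&1\end{pmatrix}.
\]
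Here $\theta=\pi/8$ and $(\cos\theta)^9<1/2$, so we may take $U=R^{\otimes9}$. Formula \eqref{eq:B} gives three orthonormal bases in dimension $3\cdot2^9$ with $\eta=3$ and $\mu=1/2$.
\end{Exa}

\begin{Exa}
Take $q=2$ in Theorem \ref{thm:mub}, and list the points as $(0,0),(0,1),(1,0),(1,1)$. For the lines $y=0$, $y=x+1$ and $x=0$, the matrices $\sqrt2\,C_1$, $\sqrt2\,C_2$ and $\sqrt2\,C_3$ are
\[
\begin{pmatrix}1&1&0&0\\0&0&1&1\\1&-1&0&0\\0&0&1&-1\end{pmatrix},\quad
\begin{pmatrix}0&0&1&1\\1&1&0&0\\1&-1&0&0\\0&0&1&-1\end{pmatrix},\quad
\begin{pmatrix}1&1&0&0\\1&-1&0&0\\0&0&1&1\\0&0&1&-1\end{pmatrix}.
\]
Negating row $1$ of $C_1$, row $3$ of $C_2$ and row $2$ of $C_3$ gives $A_1,A_2,A_3$, whose first columns sum to zero. Their union has $\eta=3$ and $\mu=1/2$ in $\R^4$. Columns $1$ and $3$ of each $C_i$ sum to $w$, so the union of the $A_i\otimes C_i$ has $\eta=6$ and $\mu=1/4$ in $\R^{16}$.
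\end{Exa}

\section{Conclusion}\label{sec:con}

The bound of Gribonval and Nielsen is attained for every number of bases, and the proof needs only an incidence matrix and a plane rotation. Theorem \ref{thm:main} and Remark \ref{rem:eq} show that the pairs $(\eta,\mu)$ attaining it are exactly $\bigl((q+1)s,\,1/(qs)\bigr)$ for $s=1,2,\dots$.

Finite fields entered only to reduce the dimension. Two orthonormal bases of $\R^N$ have coherence at least $N^{-1/2}$, so every example has $N\ge(qs)^2$. Theorem \ref{thm:mub} reaches this value for $q=2^m$ and $s=q^{t-1}$. We have not determined all dimensions in which \eqref{eq:GN} can be attained, which is the question posed in \cite[Problem 1]{ZG}.

\end{document}
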